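# Joint Fluctuations of Entanglement Entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the von Neumann entropies of different subsystems of a Haar-random pure state fluctuate together. In every finite dimension we obtain the exact covariance of the entropies of two disjoint or nested subsystems. This gives the exact variance of quantum mutual information, which always lies in $\mathbb Q+\mathbb Q\pi^2$. For arbitrary overlapping subsystems we prove a central limit theorem with explicit covariance, valid for exponentially many bipartitions at once. As a consequence, the smallest entropy over all balanced bipartitions obeys a Gumbel law.

## 1 Introduction

### 1.1 Entropies of several cuts

Let $\mathcal H=\mathbb C^{d_1}\otimes\cdots\otimes\mathbb C^{d_N}$ have dimension $D$, with all $d_i\ge2$, and draw a unit vector uniformly from $\mathcal H$. A set of sites $X$ has dimension $d_X=\prod_{i\in X}d_i$, reduced density matrix $\rho_X$, and entropy
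$$S_X=-\operatorname{tr}\rho_X\ln\rho_X=S_{X^c}.$$
A *cut* is an unordered pair $\{X,X^c\}$ of nonempty sets, named by either side. We write
$$m_X=\min(d_X,d_{X^c}),\qquad n_X=D/m_X,\qquad y_X=m_X/n_X,\qquad \mu_X=\mathbb E S_X,$$
and drop the subscript when the cut is clear. Two cuts *cross* if each side of one meets each side of the other.

Many basic quantities involve several cuts of one state. Examples are the mutual information $I(A{:}B)=S_A+S_B-S_{A\cup B}$, the conditional mutual information, the Page curve, and the entropy of the least entangled cut. Their means, except for the last, follow from single-cut results. Their fluctuations require the joint law of the $S_X$, which is the problem addressed here.

We realize the state as $z/\|z\|$, where $z$ is a standard complex Gaussian vector. The variable $R=\|z\|^2$ is Gamma distributed with shape $D$ and independent of the state. The matrix $W_X=R\rho_X$ is Wishart, and
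$$T_X=\operatorname{tr}W_X\ln W_X=R\ln R-RS_X. \tag{1}$$
Let $T_{X,r}$ be the projection of $T_X$ onto the Wiener chaos of order $2r$, and put
$$\Gamma_r(X,Y)=\mathbb E[T_{X,r}T_{Y,r}],\qquad v_D=\psi_1(D+1)-\frac1{D+1},$$
where $\psi_1$ is the trigamma function. Note that $0<v_D<1/(D(D+1))$. The conversion from $S$ to $T$, standard for one cut [1, 4, 7], takes the following form for two.

**Lemma 1.** *For any cuts $X$ and $Y$,*
$$\operatorname{Cov}(S_X,S_Y)=\frac1{D(D+1)}\sum_{r\ge2}\Gamma_r(X,Y)-v_D. \tag{2}$$

The proof is in Appendix A.

### 1.2 Existing results and methods

A single cut is well understood. The mean was conjectured by Page [1] and proved in [2]. The variance
$$\operatorname{Var}S_X=-\psi_1(mn+1)+\frac{m+n}{mn+1}\psi_1(n+1)-\frac{(m-1)(m+2n-1)}{4n^2(mn+1)} \tag{3}$$
was conjectured by Vivo, Pato and Oshanin [3] and proved by Wei [4]. The next two cumulants were found in [5, 6], and Huang and Wei [7] gave a recursion for all orders. Recent derivations use difference equations [8] and characters of the symmetric group [9]. All of this work concerns the spectrum of one Wishart matrix.

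Less is known about several cuts. Dartois, Lionni and Nechita [10] pose the problem of the joint distribution of all marginals. They solve it at leading order in the balanced regime by proving asymptotic freeness. Christandl, Doran, Kousidis and Walter [11] give an algorithm for the joint eigenvalue law of the one-body marginals in any given dimensions. Joint statistics of the purity, a polynomial, are computed in [12]. For the von Neumann entropy, Hayden, Leung and Winter [13] prove that all cuts are simultaneously close to maximally entangled. Wang, Li and Braunstein [14] analyze the exact mean of mutual information. To our knowledge, there is no earlier formula for the covariance of two different von Neumann entropies, and no limit law for the entropies of all cuts.

The obstacle is that two cuts are two different reshapings of one tensor, so the Laguerre correlation kernel does not describe their spectra jointly. We work instead in the Wiener space of $z$, which all cuts share.

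Section 2 presents the method and the main results. Section 3 works out examples, and Section 4 concludes. The proofs are in the appendices.

## 2 Covariance Structures

### 2.1 Overview of the method

The computation has three steps.

1. **Expand.** Each $T_{X,r}$ is an explicit combination of Wick-ordered Schur functions of hook shape. As in [7], the logarithm is produced by differentiating in the Laguerre parameter.
2. **Decouple.** The hook coefficients telescope. Summation by parts replaces the hooks with products of complete and elementary symmetric functions.
3. **Pair.** Wick's formula pairs the expansions of two cuts. The pairing is exact and explicit for non-crossing cuts, and has an explicit leading term for all cuts.

We use multivariate Laguerre polynomials [15] and standard facts on symmetric functions [16]. Diagonalizing Wishart fluctuations by Wick products appears in [17]. For the limit theorem we combine the second-order Poincaré method [18, 19] with the smooth-maximum method [20, 21].

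### 2.2 Single-cut and two-cut structures

Let $(x)_r$ be the rising factorial, and let $(x)_\lambda=\prod_{(i,j)\in\lambda}(x+j-i)$ for a partition $\lambda$. Write $s_\lambda,h_r,e_r,p_r$ for the Schur, complete, elementary and power-sum symmetric functions. The hook $(r-q,1^q)$ is abbreviated by the subscript $r,q$. For this shape, $(x)_\lambda=(x-q)_r$.

For a polynomial $P$ of degree $2r$ in $z,\bar z$, let $:\!P\!:$ be its projection onto the chaos of order $2r$. Put $L^X_\lambda=\;:\!s_\lambda(W_X)\!:$. For $m\le n$ and $r\ge2$ define
$$\nu_{r,q}=(r+1)n-(r-1)m+r-1-2q,\qquad g_{r,q}(m,n)=\frac{(m-q)_{r+1}}{(n-q+1)_{r-1}}, \tag{4}$$
with the convention $g_{r,q}=0$ for $q\ge m$.

**Proposition 1.** *For a fixed cut, the $L^X_\lambda$ are orthogonal and $\mathbb E(L_\lambda^X)^2=(m)_\lambda(n)_\lambda$. For $r\ge2$,*
$$T_{X,r}=\frac{(-1)^r}{r(r^2-1)}\sum_{q=0}^{\min(r,m)-1}(-1)^q\,\frac{\nu_{r,q}}{(n-q)_r}\,L^X_{r,q}. \tag{5}$$
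*For $q$ in this range,*
$$\nu_{r,q}\,\frac{(m-q)_r}{(n-q)_r}=g_{r,q}-g_{r,q+1}. \tag{6}$$

The proof is in Appendix B.

Let $\langle\cdot,\cdot\rangle_c$ be the Hall inner product rescaled so that the squared norm of $p_{\lambda_1}\cdots p_{\lambda_\ell}$ is multiplied by $c^{\ell}$.

**Proposition 2.** *Let $A$ and $B$ be disjoint, of dimensions $a$ and $b$, and let $c=D/(ab)$. For partitions $\lambda,\mu$ of the same size,*
$$\mathbb E\big[L^A_\lambda L^B_\mu\big]=(a)_\lambda(b)_\mu\,\langle s_\lambda,s_\mu\rangle_c. \tag{7}$$

The proof is in Appendix C.

For general cuts, the overlap is measured by
$$\delta(X,Y)=\min\big(d_{X\triangle Y},\,D/d_{X\triangle Y}\big).$$
This equals $1$ for equal cuts and is at least $2$ otherwise. Define
$$w_r(y)=\frac{y^{r/2-1}}{\sqrt r}\Big(\frac1{r-1}-\frac y{r+1}\Big),\qquad K(y,y',\delta)=\sum_{r\ge2}\delta^{1-r}w_r(y)w_r(y').$$
Collecting powers of $y$, and using the Cauchy–Schwarz inequality, gives
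$$K(y,y,1)=\frac12-\frac y4,\qquad 0\le K(y,y',\delta)\le\frac1\delta\sqrt{K(y,y,1)K(y',y',1)}. \tag{8}$$

**Proposition 3.** *Every cut satisfies $n_X^2\operatorname{Var}S_X\le2$. For any two cuts, crossing or not, and $m_*=\min(m_X,m_Y)$,*
$$n_Xn_Y\operatorname{Cov}(S_X,S_Y)=K\big(y_X,y_Y,\delta(X,Y)\big)+O\big((\ln m_*)^{-3/2}\big), \tag{9}$$
*with an absolute implied constant.*

The proof is in Appendix D.

### 2.3 Main results

Two distinct non-crossing cuts can be represented by disjoint sets $A$ and $B$. Let $C$ be the set of remaining sites, and let $a,b,c$ be the three dimensions. Up to exchanging $A$ and $B$, the two cases below cover all possibilities.

**Theorem 1.** (i) *If $a\le bc$ and $b\le ac$, then*
$$\operatorname{Cov}(S_A,S_B)=\frac1{D(D+1)}\sum_{r\ge2}\frac{\Phi_r}{r^2(r^2-1)^2}-v_D, \tag{10}$$
*where, with indices running over nonnegative integers,*
$$\Phi_r=\sum_{i+j+k+l=r}(-1)^{j+k}\binom{c+i-1}{i}\binom cj\binom ck\binom{c+l-1}{l}\,g_{r,k+l}(a,bc)\,g_{r,j+l}(b,ac).$$

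(ii) *If $b\ge ac$, then*
$$\operatorname{Cov}(S_A,S_B)=c^2\operatorname{Var}S_A+(c^2-1)\left[v_D-\frac1{a(D+1)}\sum_{r\ge2}\frac{g_{r,0}(a,bc)-g_{r,r}(a,bc)}{r^2(r-1)^2(r+1)}\right]. \tag{11}$$

*In both cases the series is evaluated by finitely many partial fraction expansions, and the covariance lies in $\mathbb Q+\mathbb Q\pi^2$.*

The proof is in Appendix E.

**Theorem 2.** *Take any family of $M$ cuts, and let $m_*$ be the smallest $m_X$ among them. Put $\xi_X=n_X(\mu_X-S_X)$, and let $\mathcal G$ be a centered Gaussian vector with the same covariance as $\xi$. Then*
$$\sup_{t\in\mathbb R^M}\big|\mathbb P(\xi\le t)-\mathbb P(\mathcal G\le t)\big|\le C_0\,(1+\ln M)^{7/6}\Big(\frac{\ln m_*}{m_*}\Big)^{1/3}, \tag{12}$$
*where $C_0$ is an absolute constant and vectors are compared coordinatewise.*

The proof is in Appendix F.

**Remarks**

- Since $S_B=S_{A\cup C}$, Theorem 1 also covers nested subsystems. It therefore gives the covariance of any two points of the Page curve.
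- Theorem 2 makes no assumption on aspect ratios or on how the cuts overlap. For $N$ qubits, the error tends to zero for the family of *all* cuts having at least $4\log_2N$ qubits on each side. Proposition 3 gives the limiting covariance.

**Corollary 1.** *For a random pure state on three parties of dimensions $a,b,c\ge2$,*
$$\operatorname{Var}I(A{:}B)=\sum_{X\in\{A,B,C\}}\operatorname{Var}S_X+2\operatorname{Cov}(S_A,S_B)-2\operatorname{Cov}(S_A,S_C)-2\operatorname{Cov}(S_B,S_C)$$
*is given exactly by (3), (10) and (11), and lies in $\mathbb Q+\mathbb Q\pi^2$. If at least two of $a,b,c$ tend to infinity, at any rates, then the standardized mutual information converges in law to a standard Gaussian.*

**Corollary 2.** *Take $N$ sites of a fixed dimension $p$. Fix $\varepsilon>0$ and let $\varepsilon N\le\ell_N\le N/2$. Consider the $M$ cuts whose smaller side has $\ell_N$ sites, and let $\mu_N$ and $\sigma_N^2$ be the common mean and variance of their entropies. Put*
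$$u_M(x)=\sqrt{2\ln M}+\frac{x-\frac12\ln(4\pi\ln M)}{\sqrt{2\ln M}}.$$
*Then, for every real $x$,*
$$\lim_{N\to\infty}\mathbb P\Big(\min_XS_X\ge\mu_N-\sigma_Nu_M(x)\Big)=\exp(-e^{-x}).$$

Both corollaries are proved in Appendix G.

## 3 Calculations

### 3.1 Reproducing an existing result

For two qubits we have $a=b=2$ and $c=1$, so $S_A=S_B$. Here $\Phi_r=(r+3)^2+(r+1)^2$, and the series in (10) equals $8\pi^2/3-101/4$. Hence
$$\operatorname{Var}S_A=\frac{13}{36}-\frac{\pi^2}{30},$$
which agrees with (3).

### 3.2 Examples of new results

**Three qubits.** For $a=b=c=2$ we have $g_{r,0}=24/(r+3)$ and $g_{r,1}=6/(r+2)$, so
$$\Phi_r=\frac{1152}{(r+2)(r+3)^2}+\frac{72(3r-2)}{(r+2)^2}.$$
The partial fraction coefficients of $\Phi_r/(r^2(r^2-1)^2)$ are as follows.

| Pole $r_0$ | $1$ | $0$ | $-1$ | $-2$ | $-3$ |
|---|---|---|---|---|---|
| Coefficient of $(r-r_0)^{-2}$ | $8$ | $28$ | $-18$ | $-16$ | $-2$ |
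| Coefficient of $(r-r_0)^{-1}$ | $-73/3$ | $46/3$ | $36$ | $-62/3$ | $-19/3$ |

The series sums to $7/8$. Therefore
$$\operatorname{Cov}(S_A,S_B)=\frac{291181}{176400}-\frac{\pi^2}6\approx0.00575,\qquad \operatorname{Var}I(A{:}B)=\frac{\pi^2}6-\frac{284569}{176400}\approx0.03173.$$
Treating the three entropies as uncorrelated would give $0.04323$ for the variance.

**Four large parties.** Let four parties each have dimension $p\to\infty$. The three balanced cuts have $n=p^2$, $y=1$ and mutual overlap $\delta=p^2$. The one-party entropies fluctuate at the smaller scale $p^{-3}$. After centering and multiplying by $p^2$, the conditional mutual information converges to $\mathcal N(0,1/2)$, and the tripartite information converges to $\mathcal N(0,3/4)$.

**The weakest balanced cut.** For an even number $N$ of qubits and $\ell_N=N/2$, Page's formula gives $\mu_N=\frac N2\ln2-\frac12+O(2^{-N})$. By (9), $\sigma_N\sim2^{-N/2-1}$. Corollary 2 then yields
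$$\min_{|X|=N/2}S_X=\frac N2\ln2-\frac12-\big(1+o_{\mathbb P}(1)\big)\sqrt{\frac{N\ln2}2}\;2^{-N/2}.$$

## 4 Conclusion

We have found the exact covariance of the entropies of any two non-crossing cuts, and the joint Gaussian limit for arbitrary families of large cuts. These results give the variance and limit law of mutual information, and the limit law of the least entangled cut. For crossing cuts our explicit covariance is asymptotic. An exact formula in that case, and exact joint cumulants beyond second order, remain open.

## Appendices

Throughout, $\lesssim$ denotes an inequality up to an absolute constant.

### A Proof of Lemma 1

Put $G_X=R(S_X-\mu_X)$. Independence of $R$ and the state gives
$$\mathbb E[G_X\mid R]=0,\qquad \mathbb E[G_XG_Y]=D(D+1)\operatorname{Cov}(S_X,S_Y).$$
Conditioning on $R$ is averaging over $U(D)$, so it commutes with the chaos projections. Hence each chaos component of $G_X$ is orthogonal to all functions of $R$.

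The odd components of $G_X$ vanish by parity. The component of order $2$ is invariant under $U(m)\times U(n)$. It is therefore a multiple of $R-D$, and so it vanishes.

By (1), $T_X=R\ln R-\mu_XR-G_X$. Taking components of order at least $4$ gives
$$\sum_{r\ge2}\Gamma_r(X,Y)=\mathbb E[G_XG_Y]+\operatorname{Var}(R\ln R)-\frac{\operatorname{Cov}(R\ln R,R)^2}{D}.$$
Let $\psi$ be the digamma function evaluated at $D+1$. Gamma integrals give
$$\operatorname{Var}(R\ln R)=D\psi^2+2D\psi+D(D+1)\psi_1(D+1),\qquad \operatorname{Cov}(R\ln R,R)=D(\psi+1).$$
The last two terms of the previous identity thus combine to $D(D+1)v_D$, which proves (2). ∎

### B Proof of Proposition 1

Put $\alpha=n-m$. The nonzero eigenvalues of $W_X$ have density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_ix_i^\alpha e^{-x_i}$. Let $\langle\cdot\rangle$ denote integration against $x^\alpha e^{-x}$. Let $P_k$ be the monic Laguerre polynomials, so that $\langle P_k^2\rangle=k!\,\Gamma(k+\alpha+1)$.

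For $\lambda$ with at most $m$ rows, define
$$\mathcal L_\lambda=\frac{\det[P_{\lambda_i+m-i}(x_j)]}{\det[x_j^{m-i}]}.$$
These form an orthogonal basis of the symmetric $L^2$ functions, with squared norms $(m)_\lambda(n)_\lambda$. The leading homogeneous part of $\mathcal L_\lambda$ is $s_\lambda$.

Average a polynomial in $z,\bar z$ of degree less than $2|\lambda|$ over $U(m)\times U(n)$. The result is a symmetric polynomial in the $x_i$ of degree less than $|\lambda|$, so it is orthogonal to $\mathcal L_\lambda$. Hence $\mathcal L_\lambda=L^X_\lambda$. If $\lambda$ has more than $m$ rows, then $L_\lambda^X=0=(m)_\lambda$.

Multiplying $\det[P_{m-i}(x_j)]$ by $\sum_ix_i\ln x_i$ multiplies one row at a time by $x\ln x$. Expand that row in the $P_k$. Replacing $P_j$, with $j=m-1-q$, by $P_k$, with $k=j+r\ge m$, produces the hook $(r-q,1^q)$ with sign $(-1)^q$. All other replacements give zero or a constant. So the coefficient of $L^X_{r,q}$ in $T_X$ is
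$$(-1)^q\,\frac{\langle x\ln x\,P_jP_k\rangle}{\langle P_k^2\rangle}.$$

The Laguerre generating function gives
$$\partial_\alpha P_k=\sum_{j<k}(-1)^{k-j}\frac{k!}{j!\,(k-j)}P_j.$$
Differentiating $\langle P_jP_k\rangle=0$ in $\alpha$ therefore yields, for $j<k$,
$$\langle\ln x\,P_jP_k\rangle=(-1)^{k-j+1}\frac{k!\,\Gamma(j+\alpha+1)}{k-j}.$$
Now use $xP_k=P_{k+1}+(2k+\alpha+1)P_k+k(k+\alpha)P_{k-1}$. For $r\ge2$ we obtain
$$\frac{\langle x\ln x\,P_jP_k\rangle}{\langle P_k^2\rangle}=\frac{(-1)^r}{(n-q)_r}\left[\frac{k+1}{r+1}-\frac{2k+\alpha+1}r+\frac{k+\alpha}{r-1}\right].$$
The bracket equals $\big(j+k+1+\alpha(r+1)\big)/(r(r^2-1))$, and its numerator is $\nu_{r,q}>0$. This proves (5).

Finally,
$$g_{r,q}-g_{r,q+1}=\frac{(m-q)_r}{(n-q)_r}\big[(m-q+r)(n-q)-(m-q-1)(n-q+r-1)\big].$$
The bracket is again $\nu_{r,q}$, which proves (6). ∎

### C Proof of Proposition 2

We first treat arbitrary sets $X,Y$. For $\sigma\in\mathfrak S_r$, let $\#\sigma$ be its number of cycles and $p_\sigma$ the power sum of its cycle type. Then
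$$p_\sigma(W_X)=\langle z^{\otimes r},\sigma_Xz^{\otimes r}\rangle,$$
where $\sigma_X$ permutes the $r$ copies of the sites in $X$.

In the expectation of a product of two Wick-ordered polynomials, only contractions between the two factors occur. They sum to $\sum_{\pi,\pi'\in\mathfrak S_r}\operatorname{tr}(\sigma_X\pi^{-1}\tau_Y\pi')$, where $\pi$ and $\pi'$ permute the copies of all sites.

Let $a,b,c,d$ be the dimensions of $X\setminus Y$, $Y\setminus X$, $(X\cup Y)^c$ and $X\cap Y$. Put $\omega=\pi^{-1}\pi'$ and $\tau_\pi=\pi^{-1}\tau\pi$. The trace factorizes over the four regions:
$$\mathbb E\big[:\!p_\sigma(W_X)\!:\;:\!p_\tau(W_Y)\!:\big]=\sum_{\pi,\omega}a^{\#(\sigma\omega)}\,b^{\#(\tau_\pi\omega)}\,c^{\#\omega}\,d^{\#(\sigma\tau_\pi\omega)}. \tag{13}$$

For disjoint sets, $d=1$. We use the character identities
$$s_\lambda=\frac1{r!}\sum_\sigma\chi^\lambda(\sigma)p_\sigma,\qquad \sum_\sigma\chi^\lambda(\sigma)\,a^{\#(\sigma\omega)}=(a)_\lambda\,\chi^\lambda(\omega).$$
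They turn the left side of (7) into
$$(a)_\lambda(b)_\mu\,\frac1{r!}\sum_\omega\chi^\lambda(\omega)\chi^\mu(\omega)\,c^{\#\omega},$$
which is the right side. ∎

### D Proof of Proposition 3

**High orders.** In (5) we have $0<\nu_{r,q}\le(r+1)n$. The ratio $(m-q)_r/(n-q)_r$ is a product of factors in $(0,1]$. One factor is $m/n$, and an adjacent factor is at most $2m/n$. By orthogonality,
$$\Gamma_r(X,X)\le\frac{2m^2}{r(r-1)^2}. \tag{14}$$
With (2), this proves $n^2\operatorname{Var}S_X\le2$.

For (9) we may assume that $m_*$ is large. Put $r_*=\lfloor\ln m_*/(8\ln\ln m_*)\rfloor$, so that $(r_*!)^2\le m_*^{1/4}$. By (14) and the Cauchy–Schwarz inequality, the orders $r>r_*$ contribute $O(r_*^{-2})$ to $\sum_r\Gamma_r(X,Y)/(m_Xm_Y)$. The same bound holds for the tail of $K$. Note that $r_*^{-2}\lesssim(\ln m_*)^{-3/2}$.

**Low orders.** Let $2\le r\le r_*$, and put
$$U_{X,r}=\frac{:\!\operatorname{tr}W_X^r\!:}{\sqrt{rD^r}}=\frac1{\sqrt{rD^r}}\sum_{q=0}^{r-1}(-1)^qL^X_{r,q}.$$
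Up to factors $1+O(r^2/m)$, the numbers $\nu_{r,q}$, $(m-q)_r$ and $(n-q)_r$ equal $n(r+1-y(r-1))$, $m^r$ and $n^r$. Since the hooks are orthogonal, $\|U_{X,r}\|_2=1+O(r^2/m)$, and (5) gives
$$T_{X,r}=(-1)^rm\,w_r(y)\,(U_{X,r}+\eta_{X,r}),\qquad\|\eta_{X,r}\|_2\lesssim r^2/m. \tag{15}$$

Use the notation of (13). Each of $ad$, $bc$, $bd$, $ac$ is at least $m_*$. Hence either $c,d\ge\sqrt{m_*}$ or $a,b\ge\sqrt{m_*}$. Replacing $Y$ by $Y^c$ exchanges these alternatives, so we assume the first.

Take $\sigma=\tau$ to be an $r$-cycle in (13). Exactly $r$ terms have $\omega=\mathrm{id}$ and $\sigma\tau_\pi=\mathrm{id}$, and each equals $D^r(ab)^{1-r}$. Every other term is at most $D^r/\sqrt{m_*}$. Therefore
$$\mathbb E[U_{X,r}U_{Y,r}]=(ab)^{1-r}+O(m_*^{-1/4}).$$
Here $(ab)^{1-r}$ may be replaced by $\delta^{1-r}$. Indeed, either $\delta=ab$, or $ab>\delta=cd\ge m_*$ and both numbers are at most $1/m_*$.

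Combining this with (15) and the tail bounds gives
$$\frac1{m_Xm_Y}\sum_{r\ge2}\Gamma_r(X,Y)=K(y_X,y_Y,\delta)+O\big((\ln m_*)^{-3/2}\big).$$
Now (9) follows from (2), since $n_Xn_Y=D^2/(m_Xm_Y)$ and $n_Xn_Yv_D\le m_*^{-2}$. ∎

### E Proof of Theorem 1

In both cases $a\le bc$. Write $g_q=g_{r,q}(a,bc)$. By (5), (6) and (7), the cut $A$ enters the pairing through
$$\Psi_A=\sum_{q=0}^{r-1}(-1)^q(g_q-g_{q+1})\,s_{r,q}=\sum_{q=0}^r(-1)^qg_q\,h_{r-q}e_q. \tag{16}$$
The second equality is summation by parts. It uses Pieri's rule $h_{r-q}e_q=s_{r,q}+s_{r,q-1}$, with $s_{r,-1}=s_{r,r}=0$. Introduce the generating function
$$\mathcal F(x,x')=\sum_{i,q\ge0}x^i(-x')^qh_ie_q=\exp\sum_{k\ge1}\frac{x^k-x'^k}k\,p_k.$$

**Case (i).** Define $\Psi_B$ in the same way from $(b,ac)$. Then
$$\Gamma_r(A,B)=\frac{\langle\Psi_A,\Psi_B\rangle_c}{r^2(r^2-1)^2}.$$
Orthogonality of the power sums gives
$$\langle\mathcal F(x,x'),\mathcal F(u,u')\rangle_c=\left(\frac{(1-xu')(1-x'u)}{(1-xu)(1-x'u')}\right)^c.$$
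Let $i,j,k,l$ be the powers of $xu$, $xu'$, $x'u$, $x'u'$ in the four binomial expansions. The exponents of $x'$ and $u'$ are $k+l$ and $j+l$. Thus (16) gives $\langle\Psi_A,\Psi_B\rangle_c=\Phi_r$, and Lemma 1 gives (10).

**Case (ii).** The cut $B$ now has $(m,n)=(ac,b)$. The factor $(b)_\mu$ in (7) cancels the denominator in (5). With $\bar\nu=(r+1)b-(r-1)ac$, we get
$$r^2(r^2-1)^2\,\Gamma_r(A,B)=\Big\langle\Psi_A,\sum_{q<\min(r,ac)}(-1)^q(\bar\nu+r-1-2q)\,s_{r,q}\Big\rangle_c.$$

The sum may be extended to all $q<r$. To see this, let $\lambda$ have at most $a$ rows and $\mu$ have more than $ac$ rows. Then $s_\mu(W_B)=0$ for every value of $b$. Applying (7) with $b$ large shows that $\langle s_\lambda,s_\mu\rangle_c=0$.

Pieri's rule also gives $\mathcal F(x,x')=1+(x-x')\sum_{r,q}x^{r-1-q}(-x')^qs_{r,q}$. Set $x=e^t$ and $x'=e^{-t}$, and compare the coefficients of $t$ and $t^2$:
$$\sum_{q<r}(-1)^qs_{r,q}=p_r,\qquad\sum_{q<r}(-1)^q(r-1-2q)\,s_{r,q}=\sum_{i=1}^{r-1}p_ip_{r-i}.$$
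Passing to the ordinary Hall product multiplies the first expression by $c$ and the second by $c^2$. Schur functions are orthonormal for that product, so
$$r^2(r^2-1)^2\,\Gamma_r(A,B)=\sum_{q<r}(g_q-g_{q+1})\big[c\bar\nu+c^2(r-1-2q)\big].$$
The bracket equals $c^2\nu_{r,q}-(c^2-1)(r+1)bc$, where $\nu_{r,q}$ belongs to the cut $A$. By Proposition 1, the first term produces $c^2\Gamma_r(A,A)$. The second term telescopes. Hence
$$\Gamma_r(A,B)=c^2\,\Gamma_r(A,A)-(c^2-1)\,bc\,\frac{g_0-g_r}{r^2(r-1)^2(r+1)}.$$
Applying Lemma 1 to $(A,B)$ and to $(A,A)$ proves (11).

**Evaluation of the series.** For fixed $q<m$, the number $g_{r,q}(m,n)$ is a rational multiple of $\Gamma(r+m-q+1)/\Gamma(r+n-q)$. This is a rational function of $r$ of order $r^{m-n+1}$. Its poles are simple and lie at integers at most $-2$.

In (10), only finitely many triples $(j,k,l)$ contribute, because $k+l<a$ and $j+l<b$. For each triple, the summand is a rational function of $r$ with rational coefficients. It has order $r^{-4-(c-1)(a+b-1)}$, and its poles are at integers and are at most double. Its sum therefore lies in $\mathbb Q+\mathbb Q\zeta(2)$.

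The same argument applies to the terms $g_{r,0}$ in (11), while $g_{r,r}=0$ for $r\ge a$. Finally, $v_D$ and (3) lie in $\mathbb Q+\mathbb Q\pi^2$. ∎

### F Proof of Theorem 2

Put $k=2+\ln M$ and $\Delta=k^{3/2}(\ln m_*)/m_*$. By enlarging $C_0$, we may assume that $k^{2/3}\Delta^{1/3}\le1$ and that $m_*$ is large. Then (8) and (9) give $\operatorname{Var}\xi_X\ge1/5$.

We view $z$ as a real Gaussian vector with covariance $\frac12I$, and use four standard facts.

- **(a)** $\|V-\mathbb EV\|_k\lesssim\sqrt k\,\big\||\nabla V|\big\|_k$, the Gaussian Poincaré inequality in $L^k$ [22].
- **(b)** $\|Q\|_k\lesssim k^2\|Q\|_1$ for polynomials $Q$ of degree at most $4$, by hypercontractivity [23].
- **(c)** $\mathbb E\max_j|V_j|\le e^2\max_j\|V_j\|_k$ for any collection of at most $M^2$ variables.
- **(d)** $\mathbb P(\mathcal G\le t+\epsilon)-\mathbb P(\mathcal G\le t)\lesssim\epsilon\sqrt k$ when all variances are at least $1/5$. This is Nazarov's inequality [20, Lemma A.1].

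**Step 1: reduction to spectral functions.** Represent each cut by its smaller side, so that $W_X=ZZ^\dagger$ with $Z$ of size $m\times n$. Let $f(x)=x\ln x-x+1$, and define
$$F_X=\frac nm\operatorname{tr}f(W_X/n).$$
Let $F_\varnothing=Df(R/D)$, which is the same construction with $(m,n)=(1,D)$. Equation (1) gives
$$V_X:=\frac RD\,\xi_X=F_X-\frac{F_\varnothing}m-\frac{\theta R}m,\qquad\theta=\ln m-\mu_X. \tag{17}$$
Here $0\le\theta\le m/n$. The upper bound follows from $S_X\ge-\ln\operatorname{tr}\rho_X^2$, Jensen's inequality, and $\mathbb E\operatorname{tr}\rho_X^2=(m+n)/(mn+1)$.

**Step 2: truncation.** Let $\tilde f(1)=0$, and let $\tilde f'(x)$ be $\ln x$ truncated to $[-\Lambda,\Lambda]$, where $\Lambda=2\ln m_*$. Define $\tilde F_X$ and $\tilde F_\varnothing$ using $\tilde f$. Let $\tilde V_X$ be the corresponding right side of (17), centered to have mean zero.

For $x>0$,
$$x\ln^2x\le(x-1)^2,\qquad x\big(\ln x-\tilde f'(x)\big)^2\le e^{-\Lambda}(x-1)^2.$$
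The second inequality follows by applying the first to $xe^{\pm\Lambda}$. Now $\nabla F_X=\frac2mf'(W_X/n)Z$, and likewise for $\tilde F_X$. Hence
$$|\nabla F_X|,\ |\nabla\tilde F_X|\le2\sqrt Q,\qquad|\nabla(F_X-\tilde F_X)|\le\frac{2\sqrt Q}{m_*},\qquad Q=\frac n{m^2}\operatorname{tr}(W_X/n-I)^2.$$
The polynomial $Q$ is nonnegative, has degree $4$, and has mean $1$. So $\|\sqrt Q\|_k\lesssim k$ by (b). The same bounds hold for $F_\varnothing$, and $|\nabla(\theta R/m)|\le2\sqrt R/n$. Using (a), we obtain
$$\big\||\nabla\tilde V_X|\big\|_k\lesssim k,\qquad\|V_X\|_k\lesssim k^{3/2},\qquad\|V_X-\tilde V_X\|_k\lesssim k^{3/2}/m_*. \tag{18}$$

Since $R$ is independent of $\xi$ and $D\ge m_*^2$,
$$\mathbb E\max_X|\xi_X-V_X|=\mathbb E|1-R/D|\cdot\mathbb E\max_X|V_X|\lesssim k^{3/2}/m_*.$$
Together with (18), and the same estimates for second moments, this gives
$$\mathbb E\max_X|\xi_X-\tilde V_X|\lesssim\Delta,\qquad\|\xi_X-\tilde V_X\|_2\lesssim1/m_*. \tag{19}$$

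The odd function $s\mapsto s\tilde f'(s^2)$ is $(\Lambda+2)$-Lipschitz. A Lipschitz function acts on Hermitian matrices with the same Lipschitz constant in Hilbert–Schmidt norm. Applying this to the Hermitian dilation of $Z/\sqrt n$ shows that $\nabla\tilde F_X$ is $2(\Lambda+2)/m$-Lipschitz. By (17), $\nabla\tilde V_X$ is then $H$-Lipschitz with $H\lesssim(\ln m_*)/m_*$.

**Step 3: integration by parts.** Let $z'$ be an independent copy of $z$, and define
$$\tau_{XY}(z)=\frac12\int_0^1\Big\langle\nabla\tilde V_X(z),\ \mathbb E_{z'}\nabla\tilde V_Y\big(uz+\sqrt{1-u^2}\,z'\big)\Big\rangle\,du.$$
The Gaussian covariance identity gives, for smooth $\phi$ with bounded gradient,
$$\mathbb E[\tilde V_Y\phi(\tilde V)]=\sum_X\mathbb E[\partial_X\phi(\tilde V)\,\tau_{XY}],\qquad\mathbb E\tau_{XY}=\operatorname{Cov}(\tilde V_X,\tilde V_Y). \tag{20}$$
The product rule, the Lipschitz bound and (18) give $\||\nabla\tau_{XY}|\|_k\lesssim Hk$. By (a), (c) and (19),
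$$\mathbb E\max_{X,Y}\big|\tau_{XY}-\operatorname{Cov}(\xi_X,\xi_Y)\big|\lesssim\Delta. \tag{21}$$

**Step 4: smoothing.** Fix a smooth decreasing function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\epsilon\le1$, put
$$\phi(x)=\chi\Big(\frac1k\ln\sum_Xe^{k(x_X-t_X)/\epsilon}\Big).$$
Then $\mathbf 1_{x\le t}\le\phi(x)\le\mathbf 1_{x\le t+2\epsilon}$. Direct differentiation gives
$$\sum_X|\partial_X\phi|\lesssim\frac1\epsilon,\qquad\sum_{X,Y}|\partial_X\partial_Y\phi|\lesssim\frac k{\epsilon^2}.$$

Take $\mathcal G$ independent of $z$, and differentiate $\mathbb E\phi(\sqrt u\,\tilde V+\sqrt{1-u}\,\mathcal G)$ in $u$. By (20) and (21), the derivative is $O(k\Delta/\epsilon^2)$. By (19), replacing $\tilde V$ with $\xi$ costs $O(\Delta/\epsilon)$. Therefore (d) gives
$$\mathbb P(\xi\le t)-\mathbb P(\mathcal G\le t)\lesssim\frac{k\Delta}{\epsilon^2}+\epsilon\sqrt k.$$
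Using $t-2\epsilon$ in the definition of $\phi$ gives the opposite inequality. The choice $\epsilon=k^{1/6}\Delta^{1/3}$ makes the bound $O(k^{2/3}\Delta^{1/3})$, which is (12). ∎

### G Proofs of Corollaries 1 and 2

**Corollary 1.** Since $I(A{:}B)=S_A+S_B-S_C$, the exact statement follows from Theorem 1.

For the limit law, it suffices to treat subsequences along which each dimension is constant or tends to infinity. We may also assume that all $y_X$ and all ratios $n_X/n_Y$ converge in $[0,\infty]$. Call a party *large* if its dimension tends to infinity. Each large party has $m_X\to\infty$.

If all three parties are large, all three overlaps $\delta$ tend to infinity. If only two are large, their overlap is eventually constant and at least $2$. By (8), (9) and Theorem 2, the variables $\xi_X$ of the large parties converge jointly to a nondegenerate Gaussian vector, and their covariances converge as well.

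A party $Z$ of constant dimension is negligible. Indeed, $\operatorname{Var}S_Z\le2/n_Z^2$, and $n_X=o(n_Z)$ for each large $X$. Thus $(\min_Xn_X)(I-\mathbb EI)$ converges to a nondegenerate Gaussian, and its variance converges to the limiting variance. ∎

**Corollary 2.** Here $\ln M\asymp N$ and $m_*\ge p^{\varepsilon N}$, so the error in (12) tends to zero. It remains to treat the maximum of the standardized Gaussian vector, whose correlations we denote by $\varrho_{XY}$.

For distinct cuts, put $j=\min(|X\triangle Y|,\,N-|X\triangle Y|)\ge1$. By (8) and (9), for large $N$,
$$|\varrho_{XY}|\le p^{-j}+O(N^{-3/2})\le3/5.$$
Write $u=u_M(x)$. By the normal comparison lemma [24, Section 4.2], the probability that the maximum is at most $u$ differs from its value for $M$ independent Gaussians by at most a constant times
$$\sum_{X\ne Y}|\varrho_{XY}|\exp\Big(-\frac{u^2}{1+|\varrho_{XY}|}\Big). \tag{22}$$
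We have $u^2=O(N)$ and $e^{-u^2}=O(N/M^2)$.

Fix a small $\eta>0$, and let $\mathsf h$ be the binary entropy function. Each cut has at most $2e^{\mathsf h(\eta)N}$ partners with $j\le\eta N$. These pairs contribute
$$O\big(Me^{\mathsf h(\eta)N}(N/M^2)^{5/8}\big)$$
to (22). This tends to zero for small $\eta$, because $M$ grows exponentially.

For all other pairs, $|\varrho_{XY}|=O(N^{-3/2})$, so $u^2|\varrho_{XY}|\to0$. Their total contribution is $O(M^2\cdot N^{-3/2}\cdot N/M^2)=O(N^{-1/2})$.

Hence (22) tends to zero. For independent Gaussians the probability converges to $\exp(-e^{-x})$, which completes the proof. ∎

## References

1. D. N. Page, Average entropy of a subsystem, *Phys. Rev. Lett.* 71 (1993), 1291.
2. S. K. Foong and S. Kanno, Proof of Page's conjecture on the average entropy of a subsystem, *Phys. Rev. Lett.* 72 (1994), 1148.
3. P. Vivo, M. P. Pato and G. Oshanin, Random pure states: quantifying bipartite entanglement beyond the linear statistics, *Phys. Rev. E* 93 (2016), 052106.
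4. L. Wei, Proof of Vivo–Pato–Oshanin's conjecture on the fluctuation of von Neumann entropy, *Phys. Rev. E* 96 (2017), 022106.
5. L. Wei, Skewness of von Neumann entanglement entropy, *J. Phys. A* 53 (2020), 075302.
6. Y. Huang, L. Wei and B. Collaku, Kurtosis of von Neumann entanglement entropy, *J. Phys. A* 54 (2021), 504003.
7. Y. Huang and L. Wei, Cumulant structures of entanglement entropy, arXiv preprint (2025).
8. Y. Huang, L. Wei, L. Wei and P. J. Forrester, Difference equations of average entropies, arXiv:2608.27829.
9. G. von Gersdorff, Revisiting the Page curve and its moments. A combinatorial approach, arXiv:2606.30941.
10. S. Dartois, L. Lionni and I. Nechita, On the joint distribution of the marginals of multipartite random quantum states, arXiv:1808.08554.
11. M. Christandl, B. Doran, S. Kousidis and M. Walter, Eigenvalue distributions of reduced density matrices, *Commun. Math. Phys.* 332 (2014), 1.
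12. P. Facchi, G. Florio, U. Marzolino, G. Parisi and S. Pascazio, Classical statistical mechanics approach to multipartite entanglement, *J. Phys. A* 43 (2010), 225303.
13. P. Hayden, D. W. Leung and A. Winter, Aspects of generic entanglement, *Commun. Math. Phys.* 265 (2006), 95.
14. Z.-W. Wang, P.-W. Li and S. L. Braunstein, Non-perturbative closed form for the typical bipartite mutual information of Haar-random states, arXiv:2605.29725.
15. T. H. Baker and P. J. Forrester, The Calogero–Sutherland model and generalized classical polynomials, *Commun. Math. Phys.* 188 (1997), 175.
16. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
17. J. A. Mingo and R. Speicher, Second order freeness and fluctuations of random matrices I, arXiv:math/0405191.
18. S. Chatterjee, Fluctuations of eigenvalues and second order Poincaré inequalities, *Probab. Theory Relat. Fields* 143 (2009), 1.
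19. I. Nourdin, G. Peccati and G. Reinert, Second order Poincaré inequalities and CLTs on Wiener space, *J. Funct. Anal.* 257 (2009), 593.
20. V. Chernozhukov, D. Chetverikov and K. Kato, Central limit theorems and bootstrap in high dimensions, *Ann. Probab.* 45 (2017), 2309.
21. Y. Koike, Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data, *Ann. Statist.* 47 (2019), 1663.
22. G. Pisier, Probabilistic methods in the geometry of Banach spaces, *Lecture Notes in Math.* 1206 (1986), 167.
23. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
24. M. R. Leadbetter, G. Lindgren and H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes*, Springer, 1983.
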